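\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{{}^{\mathrm{b}}}
\newcommand{\bT}{\bd T}
\newcommand{\bN}{\bd N}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sspan}{span}

\begin{document}
\title{Generalized blow-up of corners and germs of blow-down maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
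Kottke and Melrose showed that the generalized blow-ups of a manifold with
corners $Y$ are classified by the smooth refinements of its basic monoidal
complex. A short proof is given here. The germs of all blow-down maps to $Y$
form a single non-Hausdorff manifold, and the generalized blow-ups are those of
its dense open subsets which are Hausdorff and proper over $Y$. These two
conditions amount to the two axioms of a refinement, so existence, uniqueness
and the converse are obtained together.

As an application, their theorems on fiber products of b-transversal maps are
deduced without extending any refinement to an ambient manifold.
\end{abstract}
\maketitle

\section*{Introduction}
{\renewcommand{\theequation}{I.\arabic{equation}}

Blowing up a boundary face of a manifold with corners changes the boundary but
leaves the interior, and the b-tangent spaces, as they were. Kottke and Melrose
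\cite{KM} turned these properties into a definition. A \emph{generalized
blow-down map} is a proper b-map $\beta:X\to Y$ such that
\begin{gather}
\beta:X^\circ\to Y^\circ\text{ is a diffeomorphism of the interiors,}
\label{E:diffeo}\\
\bd\beta_*:\bT_pX\to\bT_{\beta(p)}Y\text{ is bijective for every }p\in X.
\label{E:etale}
\end{gather}
Each boundary face $F$ of $Y$ carries the free monoid $\sigma_F$ on the
hypersurfaces which contain it. These monoids form the \emph{basic monoidal
complex} $\cP_Y$, and the boundary exponents of $\beta$ give a morphism
$\beta_\natural:\cP_X\to\cP_Y$. The main theorem of \cite{KM} says that this
morphism is a complete invariant of $\beta$, and determines which morphisms
occur.

\begin{thma}
For every smooth refinement $\cR\to\cP_Y$ there is a manifold $[Y;\cR]$ and a
generalized blow-down map $\beta:[Y;\cR]\to Y$ such that $\beta_\natural$
identifies $\cP_{[Y;\cR]}$ with $\cR$. This pair is unique up to a unique
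diffeomorphism over $Y$. Conversely, if $\beta:X\to Y$ is any generalized
blow-down map, then $\beta_\natural:\cP_X\to\cP_Y$ is a smooth refinement and
$X\cong[Y;\cP_X]$ over $Y$.
\end{thma}

In \cite{KM} the two directions have separate proofs. For existence, a blow-up
of $\R^n_+$ is glued from monomial charts, b-maps and then diffeomorphisms are
shown to lift to it functorially, and the local blow-ups are glued again. For
the converse, a normal form is found, the fiber variables in it are shown to
take all values, paths are lifted, and finally $X$ is compared with
$[Y;\cP_X]$ by means of a criterion for invertibility.

Here we consider instead the set $\cB Y$ of all germs of b-maps to $Y$ which
satisfy \eqref{E:etale} and are injective on the interior. By its definition
this is a manifold, although not a Hausdorff one, which contains every
generalized blow-up as an open subset. There are thus no transition maps to
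compute, no diffeomorphisms to lift and no two spaces to compare. One
calculation in logarithmic coordinates describes $\cB Y$ locally and divides it
into connected strata indexed by monoids. An open union of strata is Hausdorff
exactly when the corresponding cones do not overlap, and is then proper exactly
when finitely many of them cover. A generalized blow-up is a union of strata
because it meets each in an open and closed set. This proves Theorem~A, with no
compactness assumption on $Y$.

The same space yields the other two main results of \cite{KM}. Let
$f_i:X_i\to Y$, $i=1,2$, be interior b-maps which are \emph{b-transversal}:
\begin{equation}
\bd(f_1)_*\bT_{p_1}X_1+\bd(f_2)_*\bT_{p_2}X_2=\bT_qY
\quad\text{whenever }f_1(p_1)=f_2(p_2)=q.
\label{E:transversal}
\end{equation}
The set $X_1\times_YX_2$ is the union, over pairs of boundary faces
$F_i\subset X_i$, of the closures $D(F_1,F_2)$ of the sets
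$F_1^\circ\times_YF_2^\circ$. Each closure has a monoidal complex, consisting of
the monoids
\begin{equation}
\sigma_{p_1}\times_{\sigma_q}\sigma_{p_2}
\label{E:monoids}
\end{equation}
formed for the restrictions of the $f_i$ to the $F_i$, as maps into a face of
$Y$. The disjoint union of these complexes is denoted $\cP_{X_1\times_YX_2}$.
By a \emph{commuting pair} we mean b-maps $g_i:Z\to X_i$, not necessarily
interior, with $f_1g_1=f_2g_2$.

\begin{thmb}
If the monoids of $\cP_{X_1\times_YX_2}$ are free, then each $D(F_1,F_2)$ has a
natural structure of a manifold with corners, and every commuting pair factors
through a unique interior b-map $Z\to\bigsqcup D(F_1,F_2)$. If just the monoids
of $D(X_1,X_2)$ are free, then $D(X_1,X_2)$ is the fiber product in the category
of interior b-maps.
\end{thmb}

\begin{thmc}
For every smooth refinement $\cR$ of $\cP_{X_1\times_YX_2}$ there is a manifold
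$[X_1\times_YX_2;\cR]$ with monoidal complex $\cR$, carrying a commuting pair
$h_i$ with the following property. For any commuting pair $g_i:Z\to X_i$ there
is a generalized blow-up $\beta:[Z;\cS]\to Z$ and a unique interior b-map
$g:[Z;\cS]\to[X_1\times_YX_2;\cR]$ with $h_ig=g_i\beta$.
\end{thmc}

\noindent
These statements make explicit three points which are implicit in \cite{KM}.
Uniqueness in Theorem~A is among proper maps, the factoring maps are unique among
interior b-maps, and freeness in Theorem~B concerns all the $D(F_1,F_2)$.
Example~\ref{X:necessary} shows that none of them can be omitted.

Generalized blow-up has since been treated by Gillam and Molcho \cite{GM}, who
adapt a construction of Kato \cite{Kato} to log differentiable spaces, and by
Kottke \cite{Kottke}, who proves existence and lifting for the manifolds with
generalized corners of Joyce \cite{Joyce}, first for model spaces and then
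globally. Joyce shows that b-transversal fiber products of interior maps exist
in that larger category. We know of no earlier proof of the converse part of
Theorem~A other than that in \cite{KM}.

Several ingredients below are familiar. The model spaces are the partial
compactifications of a vector space in \cite[Ch.~I]{AMRT}, and
Proposition~\ref{P:criterion} adapts the toric criteria for separatedness and
properness \cite{KKMS,Fulton}. Separating functionals and monomial paths are
used in \cite{KM} as well, and Lemmas~\ref{L:extension} and \ref{L:linear} are
logarithmic forms of coordinate calculations made there. The space $\cB Y$ is
suggested by Olsson's stack of logarithmic structures \cite{Olsson}, over which
log \'etale maps become \'etale; see \cite{AW,FM} for related algebraic results
on modifications. Non-Hausdorff manifolds of germs occur in another setting in
\cite{CH}. What is offered here is the use of $\cB Y$, and the resulting
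connectedness proof of Theorem~\ref{T:characterization}. No result of these
papers is assumed. Theorem~A needs only the inverse function theorem and the
separation of polyhedral cones.

Section~\ref{S:corners} recalls the definitions and Section~\ref{S:models}
contains the local calculation. The space $\cB Y$ is introduced in
Section~\ref{S:germs}, and Theorem~A is proved in Sections~\ref{S:blowup} and
\ref{S:characterization}. Fiber products are treated in Section~\ref{S:fiber}.
}

\section{Manifolds with corners and monoidal complexes}\label{S:corners}

Let $\R_+=[0,\infty)$ and $\Zp=\{0,1,\dots\}$. A \emph{manifold} is a
paracompact Hausdorff space with a smooth atlas modelled on open subsets of the
spaces $\R_+^k\times\R^{n-k}$; the dimension may depend on the component. The
connected components $F^\circ$ of the sets of points of fixed codimension have
as closures the \emph{boundary faces} $F$. Hypersurfaces are required to be
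embedded, that is, a point of codimension $k$ lies in $k$ distinct
hypersurfaces.

A smooth map is an \emph{interior b-map} if, locally, it pulls each boundary
coordinate back to a positive smooth function times a monomial in the boundary
coordinates. A general \emph{b-map} is, on each component of its domain, an
interior b-map into a boundary face.

In coordinates $(x,y)$ the b-tangent bundle $\bT X$ has the frame
$x_i\partial_{x_i},\partial_{y_j}$. At a point $p$, the vectors
$x_i\partial_{x_i}$ with $x_i(p)=0$ depend only on the hypersurfaces through $p$.
They span the b-normal space $\bN_p$ and generate a monoid $\sigma_p$, which is
$\sigma_F$ if $p\in F^\circ$. The b-differential of an interior b-map restricts
to a homomorphism $f_\natural:\sigma_p\to\sigma_{f(p)}$, given by the matrix of
exponents. Its image lies in no proper face of $\sigma_{f(p)}$, since a boundary
coordinate vanishing at $f(p)$ pulls back to a function vanishing at $p$.

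A \emph{smooth monoid} $\tau$ in a real vector space is the $\Zp$-span of
linearly independent vectors, its \emph{generators}. The subsets of the
generators span its \emph{faces} $\tau'\le\tau$. We write $|\tau|$ for the cone
spanned by $\tau$ and $\relint|\tau|$ for the relative interior of this cone. In
Section~\ref{S:fiber} we also meet intersections $\sigma\cap W$ of a smooth
monoid with a subspace, whose faces are the $\sigma'\cap W$ with
$\sigma'\le\sigma$.

A \emph{monoidal complex} $\cP$ is a partially ordered family of monoids in
which the members below each $\sigma$ are identified, bijectively and
compatibly, with the faces of $\sigma$. In $\cP_Y$ the faces of $\sigma_F$ are
the $\sigma_G$ with $G\supset F$.

\begin{defn}
A \emph{system} $\cR$ in $\cP$ assigns to each $\sigma\in\cP$ a set
$\cR(\sigma)$ of smooth monoids contained in $\sigma$, closed under passage to
faces, such that $\cR(\sigma')=\{\tau\in\cR(\sigma);\ \tau\subset\sigma'\}$ for
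$\sigma'\le\sigma$. It is a \emph{smooth refinement} if for every $\sigma$
\begin{enumerate}
\item[(R1)] the sets $\relint|\tau|$, $\tau\in\cR(\sigma)$, are pairwise
disjoint;
\item[(R2)] $\cR(\sigma)$ is finite and the cones $|\tau|$,
$\tau\in\cR(\sigma)$, cover $|\sigma|$.
\end{enumerate}
\end{defn}

\noindent
Placing each $\tau$ over the smallest face which contains it makes $\cR$ a
complex with a morphism $\cR\to\cP$; this is the description of refinements in
\cite[\S4]{KM}. As there, the generators of $\tau$ need not be part of a basis
of the lattice generated by $\sigma$.

\section{Model spaces}\label{S:models}

Let $\tau$ be a smooth monoid with generators $v_1,\dots,v_l$ in a real vector
space $V$ of finite dimension, and let $V'$ be a complement to $\sspan\tau$. Set
$V_\tau=\R_+^l\times V'$, and identify its interior with $V$ by
\begin{equation}
(t,z)\longmapsto\xi=\sum_i(\log t_i)\,v_i+z.
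\label{E:log}
\end{equation}
Then $t_i\partial_{t_i}$ is the constant vector field $v_i$, so
$\bT V_\tau=V_\tau\times V$.

For $\tau'\le\tau$, the stratum on which $t_i=0$ exactly when $v_i\in\tau'$ is
identified by the remaining coordinates with $V/\tau':=V/\sspan\tau'$. Two facts
about limits are immediate from \eqref{E:log}. First,
\begin{equation}
\xi-sw\longrightarrow[\xi]\in V/\tau'\quad\text{as }s\to+\infty,
\quad\text{if }w\in\relint|\tau'|.
\label{E:ray}
\end{equation}
Second, if $\xi_j\in V$ converges to a point of $V/\tau'$, then the classes
$[\xi_j]$ converge to that point and
\begin{equation}
\xi_j=-\sum_{v_i\in\tau'}a_{ji}v_i+O(1),\qquad a_{ji}\to+\infty
\text{ as }j\to\infty.
\label{E:limit}
\end{equation}

\begin{lem}[Extension]\label{L:extension}
Let $Z$ be a manifold, let $s_1,\dots,s_m$ be the boundary coordinates vanishing
at $p\in Z$, and let $g:Z^\circ\to V$ be smooth.
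\begin{enumerate}
\item[(i)] Near $p$, $g$ extends to an interior b-map into $V_\tau$ if and only
if
\begin{equation}
g=\sum_j(\log s_j)\,w_j+h
\label{E:form}
\end{equation}
with $w_j\in\tau$ and $h$ smooth up to the boundary. The $w_j$ are then the
images under $g_\natural$ of the generators of $\sigma_p$.
\item[(ii)] If the $w_j$ are distinct generators of $\tau$ and $\bd g_*$ is
bijective at $p$, then the extension is a local diffeomorphism at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w_j=\sum_i\alpha_{ji}v_i$ and $h=\sum_ih_iv_i+h'$, with $h'$ valued in
$V'$. Then \eqref{E:form} reads
\[
t_i=e^{h_i}\prod_js_j^{\alpha_{ji}},\qquad z=h',
\]
which proves (i). For (ii), number the generators so that $w_j=v_j$. Then
$t_j=e^{h_j}s_j$ for $j\le m$, and $u=(\log t_{m+1},\dots,\log t_l,z)$ is smooth.
The bijection $\bd g_*$ maps $\bN_p$ onto $\sspan(v_1,\dots,v_m)$, so it induces
a bijection of the quotients. This is the ordinary differential of $u$ along
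$\{s=0\}$. By the inverse function theorem,
$(e^{h_1}s_1,\dots,e^{h_m}s_m,u)$ is a coordinate system at $p$.
\end{proof}

It follows that $V_\tau$ does not depend on the choice of $V'$. Moreover, if
$\tau\subset\sigma$ are smooth monoids, the identity of $V$ extends to an
interior b-map
\begin{equation}
V_\tau\longrightarrow V_\sigma
\label{E:model}
\end{equation}
whose b-differential is the identity of $V$. By \eqref{E:ray} it restricts on
$V/\tau$ to the linear projection onto $V/\sigma'$, where $\sigma'$ is the
smallest face of $\sigma$ containing $\tau$.

A coordinate box centered at $q\in Y$ is diffeomorphic to the whole of
$\R^k_+\times\R^{n-k}$. So $q$ has a neighborhood $U$ which can be identified
with $V_\sigma$, where $\sigma=\sigma_q$ and $q$ is the point $t=0$, $z=0$. We
call $U=V_\sigma$ a \emph{chart at $q$}.

\section{Germs of blow-down maps}\label{S:germs}

A \emph{partial blow-down} is an interior b-map $\beta:X\to Y$ which satisfies
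\eqref{E:etale} and is injective on $X^\circ$. Points $p\in X$ and $p'\in X'$ of
two partial blow-downs are \emph{equivalent} if there is a diffeomorphism over
$Y$ between neighborhoods of them which takes $p$ to $p'$.

\begin{defn}
$\cB Y$ is the set of equivalence classes, and $\beta:\cB Y\to Y$ is the induced
map.
\end{defn}

Each map $X\to\cB Y$ is injective. Indeed, an equivalence between two points of
$X$ is the identity on the interior, where $\beta$ is injective, and hence
everywhere, since $X$ is Hausdorff. By the definition of equivalence, the images
of $X$ and $X'$ overlap in an open subset of each, and the transition map is a
diffeomorphism. So $\cB Y$ has a topology and a smooth atlas for which
\emph{every partial blow-down is an open subset of $\cB Y$}. Its interior is
$Y^\circ$, and is dense. In general $\cB Y$ is not Hausdorff, but it is first
countable, so we may argue with sequences.

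The \emph{type} of $p\in\cB Y$ is the pair $(F,\tau)$ given by
\[
\beta(p)\in F^\circ,\qquad\tau=\beta_\natural(\sigma_p)\subset\sigma_F.
\]
The monoid $\tau$ is smooth by \eqref{E:etale}, and lies in no proper face of
$\sigma_F$. We call any pair with these two properties a type, and denote it
simply by $\tau$. Thus the types over the faces which meet a chart $V_\sigma$
are just the smooth monoids in $\sigma$, and a system in $\cP_Y$ is just a set
of types closed under passage to faces.

\begin{lem}[Local structure]\label{L:local}
Let $U=V_\sigma$ be a chart of $Y$ and $\tau\subset\sigma$ a smooth monoid. Then
$V_\tau$ is the open subset of $\cB Y$ consisting of all points over $U$ whose
type is a face of $\tau$. The points of type $\tau'\le\tau$ form the stratum
$V/\tau'$.
\end{lem}

\begin{proof}
The map \eqref{E:model} is a partial blow-down, and the points of $V/\tau'$ have
type $\tau'$. Conversely, let $p$ be a point of a partial blow-down which lies
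over $U$ and has type $\tau'\le\tau$. Near $p$ the map $\beta$ has the form
\eqref{E:form}, where the $w_j$ are the generators of $\tau'$. By
Lemma~\ref{L:extension} it lifts to a local diffeomorphism into $V_\tau$, so $p$
is equivalent to a point of $V_\tau$.
\end{proof}

\begin{cor}\label{C:connected}
The set $S_\tau\subset\cB Y$ of points of a given type $(F,\tau)$ is nonempty and
connected.
\end{cor}

\begin{proof}
Over a chart $U=V_\sigma$ at a point of $F^\circ$, the set $S_\tau$ is $V/\tau$.
This is connected and projects onto $V/\sigma=U\cap F^\circ$. Since $F^\circ$ is
connected, so is $S_\tau$.
\end{proof}

\section{Generalized blow-up}\label{S:blowup}

For a system $\cR$ in $\cP_Y$ define
\[
[Y;\cR]=\bigcup_{\tau\in\cR}S_\tau\subset\cB Y.
\]
This set is open, since by Lemma~\ref{L:local} its part over a chart $V_\sigma$
is the union of the $V_\tau$ with $\tau\in\cR(\sigma)$.

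We use the separation lemma \cite[\S1.2]{Fulton}: if convex polyhedral cones $C$
and $C'$ intersect in a face of each, there is a linear functional $u$ with
$u\ge0$ on $C$, $u\le0$ on $C'$, and $C\cap\ker u=C'\cap\ker u=C\cap C'$.

\begin{prop}\label{P:criterion}
Let $\cR$ be a system in $\cP_Y$.
\begin{enumerate}
\item[(i)] $[Y;\cR]$ is Hausdorff if and only if {\rm(R1)} holds.
\item[(ii)] In that case $\beta:[Y;\cR]\to Y$ is proper if and only if
{\rm(R2)} holds.
\item[(iii)] If both hold, then $[Y;\cR]$ is a manifold, $\beta$ is a
generalized blow-down map, and $\beta_\natural$ identifies $\cP_{[Y;\cR]}$ with
$\cR$.
\end{enumerate}
\end{prop}

\begin{proof}
The first two assertions are local over $Y$, so we work over a chart $V_\sigma$.

(i) If $w\in\relint|\tau|\cap\relint|\tau'|$, then by \eqref{E:ray} the ray
$-sw$ converges both to a point of type $\tau$ and to a point of type $\tau'$.
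In a Hausdorff space this forces $\tau=\tau'$.

Conversely, assume (R1), and let $p$ and $p'$, of types $\tau$ and $\tau'$, have
no disjoint neighborhoods. As the interior is dense, some sequence $\xi_j\in V$
converges to both. A point of $|\tau|\cap|\tau'|$ lies in the relative interior
of a face of each monoid, and these faces coincide by (R1). So
$|\tau|\cap|\tau'|$ is the cone on the common generators. Take $u$ as above for
$C=|\tau|$ and $C'=|\tau'|$. By \eqref{E:limit} for $\tau'$, the sequence
$u(\xi_j)$ is bounded below. By \eqref{E:limit} for $\tau$, $u$ must then vanish
on all generators of $\tau$, so $\tau\le\tau'$. By symmetry $\tau=\tau'$. Both
points therefore lie in the Hausdorff open set $V_\tau$, and $p=p'$.

(ii) Let $K=\{t_i\le1,\ |z|\le1\}\subset V_\sigma$, a compact neighborhood of the
center. Then $K\cap V=B-|\sigma|$, where $B=\{|z|\le1\}\subset V'$ is compact.
If (R2) holds, this is the finite union of the sets $B-|\tau|$,
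$\tau\in\cR(\sigma)$. Each of them is relatively compact in the corresponding
$V_\tau$, since the coordinates of $V_\tau$ are bounded on it. Thus $K\cap V$
lies in a compact, hence closed, subset of $[Y;\cR]$. By density, so does the
preimage of any open subset of $K$. Hence $\beta$ is proper.

Conversely, if $\beta$ is proper then $\beta^{-1}(K)$ is covered by the $V_\tau$
for $\tau$ in a finite set $\cR_0\subset\cR(\sigma)$. For $w\in|\sigma|$ the
points $-jw$, $j\in\Zp$, lie in $K$, so a subsequence converges in one of these
$V_\tau$. Dividing \eqref{E:limit} by $-j$ gives $w\in|\tau|$. So the cones of
$\cR_0$ cover $|\sigma|$. By (R1), every member of $\cR(\sigma)$ is then a face
of a member of $\cR_0$, and (R2) follows.

(iii) The preimage of each component of $Y$ is a countable union of compact
sets, so $[Y;\cR]$ is paracompact. It contains $Y^\circ$, since
$\{0\}\in\cR(\sigma)$, so \eqref{E:diffeo} holds, and \eqref{E:etale} holds
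throughout $\cB Y$.

The points of codimension $l$ form the union of the $S_\tau$ with $l$
generators. Each $S_\tau$ is open in this union by Lemma~\ref{L:local}, and is
connected. So the boundary faces are the closures of the $S_\tau$, and by the
same lemma $S_\tau\subset\overline{S_{\tau'}}$ exactly when $\tau'\le\tau$. In
particular a point $p\in S_\tau$ lies in $l$ distinct hypersurfaces, one for
each generator, so hypersurfaces are embedded. Finally, $\beta_\natural$ maps
$\sigma_p$ isomorphically onto $\tau$ by the definition of type.
\end{proof}

This proves the existence part of Theorem~A. The lifting theorem of \cite{KM}
also follows at once.

\begin{cor}[Lifting b-maps]\label{C:lifting}
Let $\cR$ be a smooth refinement of $\cP_Y$ and $f:Z\to Y$ an interior b-map.
Suppose that for each $p\in Z$ the monoid $f_\natural(\sigma_p)$ is contained in
some $\tau\in\cR(\sigma_{f(p)})$. Then $f$ lifts to a unique interior b-map
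$Z\to[Y;\cR]$.
\end{cor}

\begin{proof}
By Lemma~\ref{L:extension}(i), $f$ lifts near $p$ to a map into $V_\tau$. Any two
lifts agree on the dense interior, hence wherever both are defined.
\end{proof}

\section{Characterization of generalized blow-down maps}
\label{S:characterization}

\begin{thm}\label{T:characterization}
Let $\beta:X\to Y$ be a generalized blow-down map, and $\cR$ the set of types of
the points of $X$. Then $\cR$ is a smooth refinement, and $X=[Y;\cR]$ as open
subsets of $\cB Y$.
\end{thm}

\begin{proof}
The set $X\cap S_\tau$ is open in $S_\tau$. To see that it is closed, let
$p_j\in X\cap S_\tau$ converge to $p\in S_\tau$. By properness a subsequence
converges to some $p'\in X$, and $\beta(p')=\beta(p)$. Take a chart at this point
of $Y$, and let $\tau'$ be the type of $p'$. The neighborhood $V_{\tau'}$ of $p'$
contains points $p_j$, so $\tau\le\tau'$ by Lemma~\ref{L:local}. By the same
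lemma it then contains $p$. Since $V_{\tau'}$ is Hausdorff, $p=p'\in X$.

By Corollary~\ref{C:connected}, $X$ contains every $S_\tau$ which it meets. As
$X$ is open, $\cR$ is closed under passage to faces. Thus $\cR$ is a system and
$X=[Y;\cR]$. Since $X$ is Hausdorff and $\beta$ is proper,
Proposition~\ref{P:criterion} gives (R1) and (R2).
\end{proof}

\begin{proof}[Proof of Theorem A]
Existence is Proposition~\ref{P:criterion}(iii). The same statement identifies
the refinement in Theorem~\ref{T:characterization} with
$\beta_\natural:\cP_X\to\cP_Y$, which proves the converse. Two generalized
blow-down maps with the same refinement give the same open subset of $\cB Y$, so
they are diffeomorphic over $Y$. The diffeomorphism is unique because it is
determined on the interior.
\end{proof}

\section{Fiber products}\label{S:fiber}

Let $f_i:X_i\to Y$ be interior b-maps satisfying \eqref{E:transversal}. Set
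$M=X_1\times X_2$, and let $D=D(X_1,X_2)$ be the closure in $M$ of
$D^\circ=X_1^\circ\times_YX_2^\circ$. For $m=(p_1,p_2)\in D$, denote the monoid
\eqref{E:monoids} by $\pi_m\subset\sigma_m$.

\begin{lem}[Linearization]\label{L:linear}
Each $m\in D$ has a neighborhood $U$ in $M$ which can be identified with a
coordinate box in $V_\sigma$, $\sigma=\sigma_m$, about a point $m\in V/\sigma$,
in such a way that $D^\circ\cap U=W\cap U$ for a linear subspace $W\subset V$.
Here $\sigma\cap W=\pi_m$ and $|\sigma|\cap W=|\pi_m|$. The closure of $W$ meets
a stratum $V/\sigma'$ if and only if $W$ meets $\relint|\sigma'|$, and the
intersection is then the image of $W$ in $V/\sigma'$.
\end{lem}

\begin{proof}
Take a chart of $Y$ at $q=f_i(p_i)$, whose interior is a vector space $V_Y$, and
a small chart $V_\sigma$ at $m$. There $D^\circ$ is the zero set of
$\Phi=f_1-f_2:V\to V_Y$. By Lemma~\ref{L:extension}, $\Phi$ is the sum of a
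linear map and a map which is smooth on $V_\sigma$. If $L:V\to V_Y$ is the
b-differential of $\Phi$ at $m$, it follows that $\Phi-L$ is smooth on
$V_\sigma$, with zero b-differential at $m$. By \eqref{E:transversal}, $L$ has a
right inverse $A$. By Lemma~\ref{L:extension}(ii),
\[
\Psi=\mathrm{id}+A(\Phi-L)
\]
extends to a change of coordinates near $m$, and $L\Psi=\Phi$. Take $W=\ker L$.
On $\sigma$ the map $L$ is the integer matrix
$(f_1)_\natural-(f_2)_\natural$, which gives the assertions about $\pi_m$.

If $\xi_j\in W$ converges to a point of $V/\sigma'$, then that point lies in the
image of $W$, and the classes $[\xi_j]$ have bounded representatives
$\eta_j\in W$. By \eqref{E:limit}, $\eta_j-\xi_j\in W\cap\relint|\sigma'|$ for
large $j$. The converse follows from \eqref{E:ray}.
\end{proof}

The \emph{strata} of $D$ are the components $E$ of the sets $D\cap G^\circ$,
where $G$ is a face of $M$. The monoid $\pi_m=\pi_E$ is constant along each. The
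faces $\sigma'$ for which $W$ meets $\relint|\sigma'|$ correspond bijectively to
the faces $\sigma'\cap W$ of $\pi_m$. For each of them, the set
$D\cap U\cap(V/\sigma')$ is convex. Its closure contains $E\cap U$, as is seen
by translating by $-sw$ with $w\in W\cap\relint|\sigma|$. So the strata whose
closures meet $E$ contain it in their closures, and correspond to the faces of
$\pi_E$. The $\pi_E$ therefore form a monoidal complex $\cP_D$, which is the one
defined in \cite[\S9]{KM}.

\begin{prop}[Resolution]\label{P:resolution}
For each smooth refinement $\cR$ of $\cP_D$ there is a manifold $[D;\cR]$ with
complex $\cR$ and interior $D^\circ$, and a proper interior b-map
$\beta:[D;\cR]\to M$ with image $D$. An interior b-map $g:Z\to M$ with values in
$D$ lifts uniquely to $[D;\cR]$, provided each $g_\natural(\sigma_p)$ is
contained in a member of $\cR(\pi_{g(p)})$. If $\cR=\cP_D$, then $\beta$ is a
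homeomorphism onto $D$.
\end{prop}

\begin{proof}
Let $[D;\cR]$ consist of those points $p$ of the closure of $D^\circ$ in $\cB M$
whose type belongs to $\cR(\pi_{\beta(p)})$. Take $U$ as in
Lemma~\ref{L:linear}, at $m\in E$. Each $\tau\in\cR(\pi_m)$ lies in $W$, so the
closure of $W$ in $V_\tau\cong W_\tau\times V/W$ is the submanifold $W_\tau$. By
Lemma~\ref{L:local}, $[D;\cR]$ coincides over $U$ with
\[
\bigcup_{\tau\in\cR(\pi_m)}W_\tau\ \subset\ \bigcup_{\tau\in\cR(\pi_m)}V_\tau.
\]
It is therefore a submanifold of $\cB M$, and it is Hausdorff by
Proposition~\ref{P:criterion}(i) applied to $V_\sigma$.

Let $K\subset U$ be a compact coordinate box about $m$. Then $K\cap W$ is a
convex polyhedron with recession cone $-|\pi_m|$. A polyhedron is the sum of a
polytope and its recession cone \cite[Lecture~1]{Ziegler}, so
$K\cap W=B-|\pi_m|$ with $B\subset W$ compact. This is a finite union of sets
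$B-|\tau|$, each relatively compact in $W_\tau$. So $\beta$ is proper, as in
Proposition~\ref{P:criterion}(ii), and its image is the closure of $D^\circ$.

If $\tau$ lies in no proper face of $\pi_E$, the points of type $\tau$ over
$E\cap U$ form the preimage of this convex set under the linear surjection of
$W/\tau$ onto the image of $W$ in $V/\sigma$. Hence the points of type $\tau$
over $E$ form a connected set. The proof of Proposition~\ref{P:criterion}(iii)
now shows that $[D;\cR]$ is a manifold with complex $\cR$.

Near $p$, the map $g$ sends interior points into $W$ and has the form
\eqref{E:form}, with all $w_j$ in some $\tau\in\cR(\pi_{g(p)})$. So it lifts
locally to $W_\tau$ by Lemma~\ref{L:extension}, and the lifts agree by density.

If $\cR=\cP_D$, the only type over $E$ is $\pi_E$. Since $W$ meets
$\relint|\sigma|$, we have $\sspan\pi_E=W\cap\sspan\sigma$, so
$W/\pi_E\to V/\sigma$ is injective. Thus $\beta$ is a proper bijection onto $D$.
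\end{proof}

\begin{proof}[Proof of Theorems B and C]
First let $g=(g_1,g_2):Z\to M$ be a commuting pair of interior b-maps. It takes
values in $D$, and $g_\natural(\sigma_p)\subset\pi_{g(p)}$. If the $\pi_E$ are
free, Proposition~\ref{P:resolution} with $\cR=\cP_D$ makes $D$ a manifold
through which $g$ factors uniquely.

For general $\cR$, let $G$ be a face of $Z$ and $E$ the stratum containing
$g(G^\circ)$. The cones
\[
\Gamma=|\sigma'|\cap g_\natural^{-1}|\tau|,\qquad
\sigma'\le\sigma_G,\quad\tau\in\cR(\pi_E),
\]
form a rational polyhedral subdivision of $|\sigma_G|$, and these subdivisions
agree along the face maps of $\cP_Z$. For each nonzero cone $\Gamma$ of the
resulting complex, let $\tau_\Gamma$ be the smallest member of $\cR$ whose cone
contains $g_\natural\Gamma$. Choose an integral vector
$v_\Gamma\in\relint\Gamma$, and replace it by a multiple so that
$g_\natural v_\Gamma\in\tau_\Gamma$.

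Let $\cS$ consist of the monoids generated by $v_{\Gamma_1},\dots,v_{\Gamma_r}$
for the chains of faces $\Gamma_1<\dots<\Gamma_r$, $r\ge0$. This is the
barycentric subdivision. It is a smooth refinement of $\cP_Z$ by induction on
dimension, since each point of $\relint\Gamma$ is uniquely the sum of a positive
multiple of $v_\Gamma$ and a point of the relative boundary of $\Gamma$. As
$\tau_{\Gamma_i}\le\tau_{\Gamma_r}$, the monoid of a chain is mapped into
$\tau_{\Gamma_r}$. By Proposition~\ref{P:resolution}, the composite
$[Z;\cS]\to Z\to M$ lifts uniquely to $[D;\cR]$.

It remains to allow b-maps which are not interior. If $D(F_1,F_2)$ is nonempty,
the $f_i$ restrict to interior b-maps from the $F_i$ into the same face $F$ of
$Y$. The restrictions are b-transversal, because \eqref{E:transversal} passes to
the quotients $\bT F_i=\bT X_i/\bN F_i$ and $\bT F=\bT Y/\bN F$. So everything
above applies to each $D(F_1,F_2)$, and we set
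\[
[X_1\times_YX_2;\cR]=\bigsqcup_{F_1,F_2}[D(F_1,F_2);\cR],
\]
with $h_i$ the projections. On each component of $Z$, a commuting pair is an
interior b-map into exactly one product $F_1\times F_2$. An interior factoring
map must take values in the corresponding term of the union, and there it has
just been shown to exist and to be unique.
\end{proof}

\begin{ex}[The form of the statements]\label{X:necessary}
Deleting a boundary point from a three-dimensional half-space does not change
its complex, so uniqueness in Theorem~A requires properness. If $f_1=f_2$ is the
identity of $[0,1]$, the point $(0,0)$ lies in both $D(X_1,X_2)$ and
$D(\{0\},\{0\})$, so factoring maps are unique only among interior b-maps.

Finally, let $X_1=X_2=Y=\R_+^3$ and
\[
f_1(a,b_1,b_2)=(a,a,b_1b_2),\qquad f_2(c,b_3,b_4)=(c,c^2b_3b_4,b_3b_4).
\]
These maps are b-transversal, and all the monoids \eqref{E:monoids} of the
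unrestricted maps are zero, hence free. However, for $F_1=\{a=0\}$ and
$F_2=\{c=0\}$ we have $D(F_1,F_2)=\{b_1b_2=b_3b_4\}$, whose monoid $\pi$ at the
origin needs four generators. The map $g(t)=(t_1t_2,t_3t_4,t_1t_3,t_2t_4)$ from
$\R_+^4$ to this set has $g_\natural(\sigma_0)=\pi$. If some manifold were
universal for all commuting pairs, $g$ would factor through an interior b-map
into one of its faces $N$. Uniqueness for maps from a point makes
$N^\circ\to F_1^\circ\times_YF_2^\circ$ injective, so $\dim N\le3$. A monoid with
at most three generators would then map onto $\pi$, which is impossible. So the
first assertion of Theorem~B does need freeness for the restricted maps.
\end{ex}

\begin{thebibliography}{AMRT75}

\bibitem[AMRT75]{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.~Tai, \emph{Smooth compactification of
locally symmetric varieties}, Math. Sci. Press, Brookline, 1975.

\bibitem[AW18]{AW}
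D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic
Gromov--Witten theory}, Compos. Math. \textbf{154} (2018), arXiv:1306.1222.

\bibitem[CH25]{CH}
Y.~Chamoun and E.~Haucourt, \emph{Non-Hausdorff manifolds over locally ordered
spaces via sheaf theory}, arXiv:2505.12087.

\bibitem[FM26]{FM}
J.~Feusi and S.~Molcho, \emph{Birational classification of orbifold compactified
Jacobians}, arXiv:2605.03835.

\bibitem[Ful93]{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Studies 131,
Princeton University Press, 1993.

\bibitem[GM15]{GM}
W.~D. Gillam and S.~Molcho, \emph{Log differentiable spaces and manifolds with
corners}, arXiv:1507.06752.

\bibitem[Joy16]{Joyce}
D.~Joyce, \emph{A generalization of manifolds with corners}, Adv. Math.
\textbf{299} (2016), arXiv:1501.00401.

\bibitem[Kat94]{Kato}
K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994),
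1073--1099.

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings
I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KM15]{KM}
C.~Kottke and R.~B. Melrose, \emph{Generalized blow-up of corners and fiber
products}, Trans. Amer. Math. Soc. \textbf{367} (2015), 651--705,
arXiv:1107.3320.

\bibitem[Kot18]{Kottke}
C.~Kottke, \emph{Blow-up in manifolds with generalized corners}, Int. Math. Res.
Not. (2018), arXiv:1509.03874.

\bibitem[Ols03]{Olsson}
M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{36} (2003), 747--791.

\bibitem[Zie95]{Ziegler}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Math. 152,
Springer, 1995.

\end{thebibliography}
\end{document}
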